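# An elementary proof of Dymara's classification of loose Legendrian knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dymara proved that Legendrian knots in the complement of a fixed overtwisted disc are classified by framed knot type and rotation number. We give a short proof that uses only the neighbourhood and isotopy extension theorems, Moser's method and the definition of stabilization. It needs no h-principle, convex surfaces or analysis of Reidemeister moves. The stabilization theorem of Fuchs and Tabachnikov is not assumed: the form we need is proved along the way.

## 1. Introduction

Throughout, $(M,\xi=\ker\alpha)$ is a connected cooriented contact 3-manifold, not necessarily compact. Knots are oriented, Legendrian knots carry their contact framing, and $\simeq$ denotes Legendrian isotopy. As in [D2], an *overtwisted disc* is a disc $\Delta$ with a neighbourhood modelled on

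$$\xi=\ker(\cos u\,dz-\sin u\,d\theta),\qquad \Delta=\{u\le\pi,\ z=0\},\tag{1}$$

where $(r,\theta,z)$ are cylindrical coordinates and $u=r^2$.

A framed isotopy $\gamma:S^1\times[0,1]\to M$ between two Legendrian knots *preserves rotation* if their tangent vectors have the same winding number in a trivialization of $\gamma^*\xi$. This does not depend on the trivialization.

**Theorem.** *Let $\Delta\subset M$ be an overtwisted disc and let $K,L\subset M\setminus\Delta$ be Legendrian knots. If they are joined in $M$ by a framed isotopy that preserves rotation, then $K\simeq L$ in $M\setminus\Delta$.*

If $\xi$ is trivial as a plane bundle, then it is coorientable. If also $\operatorname{rot}K=\operatorname{rot}L$ in some trivialization, every framed isotopy from $K$ to $L$ preserves rotation. So the Theorem contains Dymara's [D2, Theorem 4.1], without her hypothesis that the knot type has infinitely many framings.

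### Previous results

The statement is known. Dymara proved it for $S^3$ in [D1] and under the hypotheses just mentioned in [D2]. Ding and Geiges [DG1] weakened the triviality assumption. Cieliebak and Eliashberg [CE, Chapter 7] formulated the result as an h-principle, from which Cahn and Chernov [CC] derived a classification with no assumption on the number of framings. Cardona and Presas [CP] obtained a parametric version, and Nakamura and del Pino [NP] a quantitative one.

The known proofs follow two routes. The first rests on Eliashberg's classification of overtwisted contact structures [El]. The second, due to Dymara, shows that $K$ and $L$ become isotopic after stabilization and then cancels the stabilizations using $\Delta$. Its main ingredient is the stabilization theorem, which has been proved

- by following the Reidemeister moves of a knot diagram (Fuchs and Tabachnikov [FT], applied chart by chart in [D2]);
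- by convex surface theory (Ding and Geiges [DG2]);
- by convex integration and induction over a triangulation (Casals and del Pino [CdP]).

### What is new

The contribution is the proof. We keep Dymara's plan and reduce each half to an explicit computation.

1. After the knot is wiggled, a smooth isotopy becomes a contact isotopy of a neighbourhood, by formula (2) below. This isotopy carries along one fixed stabilized knot. Hence no zigzags have to be followed through the isotopy or counted afterwards.
2. In the model (1), every function $\theta(z)$ defines a Legendrian arc. A zigzag is therefore created by linear interpolation of functions.

Several ideas are borrowed, although no theorem about them is used. Wiggling is the idea behind holonomic approximation [EM]. Lemma 1 is a form of Trace's theorem [Tr], which is treated by diagrams in [CC]. Stacks of zigzags and the cubic model of a zigzag are standard; see [G, §3.3] and [Mu]. The fact that an overtwisted disc produces zigzags (Lemma 4), and the use of parallel copies of the disc, are due to Dymara.

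## 2. Standard facts

We use coordinates $(x,y,z)$ on $J^1(\mathbb R)$ and $J^1(S^1)$, with contact form $dz-y\,dx$ and $S^1=\mathbb R/2\pi\mathbb Z$. The *front* of a curve is its projection to $(x,z)$. The *fibre scalings* $(x,y,z)\mapsto(x,cy,cz)$, $c>0$, are contactomorphisms. We use three textbook facts [G, §§2.5–2.6], [Et, §2].

**(F1) Neighbourhoods.** A Legendrian knot has a *standard neighbourhood*. This is a coorientation-preserving contact embedding of $U=S^1\times\{y^2+z^2<\rho^2\}\subset J^1(S^1)$ that takes the oriented core to the knot. We shrink $\rho$ whenever convenient.

**(F2) Isotopy extension.** A Legendrian isotopy of a knot or compact arc inside an open set extends to a contact isotopy compactly supported in that set. In particular, in a connected open set any oriented Legendrian arc can be carried onto any other. Small contact isotopies also put curves in general position.

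**(F3) Stabilization.** Take a contact chart whose image in $J^1$ has convex sections $x=\text{const}$, and in which $K$ is the 1-jet of a function. A *stabilization* replaces a piece of its front, within the chart, by a *zigzag*: an embedded arc with exactly two cusps. Its sign records whether the cusps are traversed upwards or downwards, and changes if the orientation of $K$ is reversed. Up to Legendrian isotopy, the result $S_\pm K$ depends only on the sign and on the Legendrian isotopy class of $K$.

The size and shape of the zigzag do not matter. After subtracting the 1-jet, two zigzags of the same sign are joined by matching their $x$-coordinates and interpolating linearly. A fibre scaling keeps this isotopy in the chart. A small zigzag then slides freely along $K$.

## 3. Isotopy after stabilization

No overtwisted disc is needed in this section.

**Proposition.** *If Legendrian knots $K$ and $L$ are joined by a framed isotopy that preserves rotation, then $S_+^pS_-^qK\simeq S_+^pS_-^qL$ for some $p,q\ge0$.*

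By (F1) and the uniqueness of tubular neighbourhoods, the framed isotopy extends to an isotopy of embeddings $\varphi_t:U\to M$, where $\varphi_0$ and $\varphi_1$ are standard neighbourhoods of $K$ and $L$. Put $\alpha_t=\varphi_t^*\alpha$.

**Lemma 1.** *Keeping $\varphi_0$ and $\varphi_1$ fixed, we can arrange that $\alpha_t(\partial_z)>0$ for all $t$.*

*Proof.* Put $w=(y,z)$. Along the core write $\alpha_t=a\,dx+\langle n,dw\rangle$. Then $(a,n)$ is a nowhere zero map from the cylinder $Q=\{(x,t)\}$ to $\mathbb R\times\mathbb R^2$, and on $\partial Q$ the vector $n$ is a positive multiple of $(0,1)$.

It suffices to remove the zeros of $n$. Indeed, we can then precompose $\varphi_t$, on each disc $x=\text{const}$, with the rotation taking $(0,1)$ to $n/|n|$. This gives $\alpha_t(\partial_z)=|n|>0$ along the core, and we shrink $U$.

We precompose $\varphi_t$ with maps of two kinds, where $v(x,t)\in\mathbb R^2$ and $k(x,t)\in\mathbb R$ vanish on $\partial Q$.

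- A *tilt* $(x,w)\mapsto(x+\langle v,w\rangle,w)$ replaces $n$ by $n+av$. So $n$ can be changed at will where $a\ne0$.
- A *bend* $(x,w)\mapsto(x,w+kn)$ changes $n$ by $O(|k||n|)$. For uniformly small $k$ it therefore preserves the zeros of $n$ and their indices. At points where $k=0$ it replaces $a$ by $a+|n|^2\partial_xk$.

Since $a\ne0$ near the zeros of $n$, after a generic tilt there are finitely many zeros, at distinct times. Precomposing with $t$-dependent rotations of $S^1$, we put those with $a>0$ on the line $x=0$ and those with $a<0$ on the line $x=\pi$. Let $d_+$ and $d_-$ be the sums of the indices of $n$ in these two groups.

Since $n$ has constant direction on $\partial Q$, we have $d_++d_-=0$. Next, $n_2\partial_y-n_1\partial_z$ is a section over $Q$ of the bundle $\ker\alpha_t$, with the same zeros as $n$. At a zero, $\ker\alpha_t$ is the $w$-plane, oriented according to the sign of $a$. So this section has total index $d_+-d_-$. On $\partial Q$ it points along $\partial_y$ and so winds exactly as the tangent vector $\partial_x$ does. As the isotopy preserves rotation, $d_+-d_-=0$. Hence $d_+=d_-=0$.

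Choose a closed interval $T\subset(0,1)$ whose interior contains the times of all the zeros. Bend with

$$k=C\,t(1-t)\,\frac{\sin mx}{m},$$

taking first $C$ large and then $m$ large and odd. On $x=0$ this adds $Ct(1-t)|n|^2$ to $a$, and on $x=\pi$ it subtracts that quantity. By compactness, we now have $a>0$ on $\{0\}\times T$ and $a<0$ on $\{\pi\}\times T$.

Thus $a\neq0$ on thin rectangles around these two segments. On their boundaries $n$ has winding numbers $d_\pm=0$. A tilt supported in the rectangles therefore removes all the zeros. ∎

**Lemma 2.** *There are a curve $\Gamma=\{(x,0,h(x))\}\subset U$ and a neighbourhood $V$ of $\Gamma$ such that $\varphi_0|_V$ and $\varphi_1|_V$ are isotopic through contact embeddings.*

*Proof.* By Lemma 1 we may rescale the forms so that

$$\alpha_t=dz+A_t\,dx+B_t\,dy,\qquad \alpha_0=\alpha_1=dz-y\,dx.$$

Fix $0<\varepsilon<\rho/2$. For a large integer $N$, put $h(x)=\varepsilon\sin Nx$ and $f_t(x)=A_t(x,0,h(x))$, and define

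$$h_t=h+\frac{f_t}{N}\,\sin Nx\,\cos Nx.\tag{2}$$

Uniformly in $x$ and $t$, we have $f_t=O(1)$ and $f_t'=O(N)$. Also $A_t(x,0,h_t)=f_t+E_t\cdot(h_t-h)$, where the smooth function $E_t$ is an average of $\partial_zA_t$ and so is $O(1)$. Differentiating (2) gives

$$h_t'+A_t(x,0,h_t)=\cos Nx\,\Big(\varepsilon N+2f_t\cos Nx+\frac{f_t'+E_tf_t}{N}\,\sin Nx\Big).$$

The bracket is $\varepsilon N+O(1)$. So for large $N$,

$$h_t'+A_t(x,0,h_t)=\lambda_t\,h'\tag{3}$$

with $\lambda_t(x)$ smooth and positive. For $t=0,1$ we have $h_t=h$ and $\lambda_t=1$.

Define diffeomorphisms

$$g_t(x,y,z)=\big(x,\ y,\ h_t+\lambda_t\,(z-h)-B_t(x,0,h_t)\,y\big).$$

They map a neighbourhood of $\Gamma$ into $U$, and $g_0=g_1=\mathrm{id}$. Put $\beta_t=g_t^*\alpha_t$. At points of $\Gamma$, equation (3) gives

$$\beta_t=\big(h_t'+A_t(x,0,h_t)-\lambda_th'\big)\,dx+\lambda_t\,dz=\lambda_t\,\alpha_0 .$$

Now apply Moser's method to $\beta_{t,\sigma}=(1-\sigma)\alpha_0+\sigma\beta_t$, $\sigma\in[0,1]$. Along $\Gamma$ these forms have a common kernel. On it, $d\alpha_0$ and $d\beta_t$ are area forms of the same sign, by continuity in $t$. So all the $\beta_{t,\sigma}$ are contact near $\Gamma$. Define $X_{t,\sigma}\in\ker\beta_{t,\sigma}$ by

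$$\iota_{X_{t,\sigma}}d\beta_{t,\sigma}=\alpha_0-\beta_t\quad\text{on }\ker\beta_{t,\sigma}.$$

This field vanishes along $\Gamma$, and vanishes identically for $t=0,1$. Its flow from $\sigma=0$ to $\sigma=1$ is therefore defined on one neighbourhood $V$ of $\Gamma$ for all $t$. It gives embeddings $\psi_t$ taking $\ker\alpha_0$ to $\ker\beta_t$, with $\psi_0=\psi_1=\mathrm{id}$. The required isotopy is $\varphi_t\circ g_t\circ\psi_t$. ∎

**Lemma 3.** *Every neighbourhood $V\subset U$ of a curve $\{(x,0,h(x))\}$ contains a Legendrian knot $\Lambda$ that is Legendrian isotopic in $U$ to an iterated stabilization of the core.*

*Proof.* Choose $\delta>0$ and divide $S^1$ into intervals $I$ so short that the boxes $I\times[-\delta,\delta]\times h(I)$ lie in $V$. In each box we join the two endpoints of the curve by a stack of zigzags. Let $H$ be the increment of $h$ over $I$. If $H=0$, use the horizontal segment instead.

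Otherwise, identify $I$ affinely with $[-1,1]$, which only multiplies $y$ by a constant, and measure $z$ from the first endpoint. Fix a smooth function $\chi$ that is positive on $(-1,1)$ and zero elsewhere. For large $m\in4\pi\mathbb N$, choose a smooth function $x(s)$ on $[-1,1]$ such that

- $x(s)=\frac12\sin ms$ for $|s|\le\frac12$;
- $0<x'(s)\le m$ for $|s|\ge\frac12$, and $x(s)=s$ near $\pm1$.

Set

$$y=\kappa\,\chi\,x',\qquad z=\kappa\int_{-1}^s\chi\,x'^2,\qquad \kappa=H\Big/\int_{-1}^1\chi\,x'^2 .\tag{4}$$

This arc is Legendrian. It is immersed because the zeros of $x'$ are simple, and its front is embedded because $z$ is strictly monotone. Since $\kappa=O(m^{-2})$, we have $y=O(m^{-1})$, so the arc lies in the box for large $m$. The arcs are horizontal to infinite order at their ends and join to form a knot $\Lambda\subset V$.

Now replace $x$ in (4) by $x_\tau=(1-\tau)s+\tau x$, and decrease $\tau$ from $1$ towards $\tau_0=2/(m+2)$. For $\tau>\tau_0$ the zeros of $x_\tau'$ remain simple, so this is a Legendrian isotopy in $J^1(S^1)$. As $\tau\to\tau_0$ the zeros merge in pairs, and the limit $x_{\tau_0}$ is strictly increasing. So for $\tau$ just above $\tau_0$, the front is a graph except for zigzags lying over disjoint intervals.

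Thus $\Lambda$ is isotopic in $J^1(S^1)$ to an iterated stabilization of the 1-jet of a function, and hence of the core. Fibre scalings compress this isotopy into $U$. ∎

*Proof of the Proposition.* Take $V$ from Lemma 2 and $\Lambda\simeq S_+^pS_-^q(\text{core})$ from Lemma 3. Then

$$S_+^pS_-^qK\simeq\varphi_0(\Lambda)\simeq\varphi_1(\Lambda)\simeq S_+^pS_-^qL.\qquad ∎$$

## 4. Cancelling a stabilization

Let $S$ be either $S_+$ or $S_-$.

**Lemma 4.** *Let $W$ be a connected open set that meets a Legendrian knot $K$ and contains an overtwisted disc $\Delta$ disjoint from $K$. Then $K$ can be modified in a compact subset of $W$ to a Legendrian knot $DK$ with $S(DK)\simeq K$, where both the stabilization and the isotopy take place in $W$.*

*Proof.* We use the coordinates (1).

*Step 1: make $K$ cross $\Delta$ once.* Fix $u_0$ slightly greater than $\pi$, and put $\mu=\tan u_0>0$. By (F2), applied in the connected set $W\setminus\Delta$, we may assume that $K$ contains a short arc $\{u=u_0,\ z=\mu\theta\}$ around $\theta=0$, with whichever orientation we choose. By general position we may also assume that $K$ meets the radius $\{u\le u_0,\ \theta=z=0\}$ only at its outer endpoint.

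For $\pi/2<u<3\pi/2$, the coordinates $(\theta,\tan u,z)$ are 1-jet coordinates, and our arc is the 1-jet of $\mu\theta$. Let $F(\theta)$ equal $-\theta$ for $|\theta|\le\eta^2$ and $\mu\theta$ for $|\theta|\ge\eta$, and be linear in between, with the corners rounded. Interpolate linearly from $\mu\theta$ to $F$. As $\eta\to0$, the slopes stay in $[-1,\mu+o(1)]$. So for small $\eta$ the moving part of the arc stays close to the radius and misses the rest of $K$.

After this isotopy, the points of $K\cap\Delta$ are the zeros of $F$ with $F'\le0$. There is exactly one, and it is a transverse intersection in the interior of $\Delta$.

*Step 2: arcs are functions.* Every smooth real function $\theta(z)$ defines an embedded Legendrian arc in $\{0<u<\pi\}$, by

$$\cot u=\theta'(z).\tag{5}$$

Conversely, every Legendrian arc in $\{u<\pi\}$ on which $dz\ne0$ has this form. By Step 1, $K$ meets a thin cylinder $\{u\le\pi,\ |z|\le\delta\}\subset W$ in a single such arc. Linear interpolation shows that its function can be replaced, by a Legendrian isotopy of $K$, with *any* function that agrees with it near $\pm\delta$.

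*Step 3: one of these arcs is a zigzag.* On $\{u<\pi/2\}$ use the coordinates

$$x=\sqrt{\tan u}\,\cos\theta,\qquad y=-2\sqrt{\tan u}\,\sin\theta,\qquad \zeta=z+\tfrac12xy,$$

in which $\xi=\ker(d\zeta-y\,dx)$. Consider the curves

$$Z_c:\qquad x=s^3-cs,\qquad y=3s^2-c,\qquad \zeta=\int_0^s y^2\,ds,\qquad |s|\le s_0,$$

where $s_0$ is so small that $Z_0\subset\{|z|<\delta\}$. For small $c>0$, the curve $Z_c$ is Legendrian and its $(x,\zeta)$-front is a zigzag, while $Z_{-c}$ is the 1-jet of a function. Along $Z_c$,

$$\frac{dz}{ds}=\frac{3s^4+c^2}{2}>0 .$$

So $Z_c$ has the form (5) over an interval $|z|\le\delta'<\delta$. By Step 2, we can isotope $K$ to meet $\{u\le\pi,\ |z|\le\delta'\}$ exactly in $Z_c$.

As $c\to0$, both $Z_c$ and $Z_{-c}$ converge smoothly to $Z_0$, which is a 1-jet away from $s=0$. So for small $c$, a cutoff near $s=\pm s_0/2$ splices the middle of $Z_{-c}$ to the ends of $Z_c$. The result is a 1-jet in the chart $\{|x|<x(s_0),\ |z|<\delta'\}$. Let $DK$ be the knot obtained by substituting it for $Z_c$.

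The sections $x=\text{const}$ of this chart are the convex strips $|\zeta-\frac12xy|<\delta'$. So the isotoped $K$ is a stabilization of $DK$. The two choices of orientation in Step 1 give the two signs. ∎

Everything in Lemma 4 happens in $W$. So the same modification $D$ applies to any Legendrian knot $X$ that agrees with $K$ in $W$, and $S(DX)\simeq X$.

**Lemma 5.** *Let $\Delta_1,\Delta_2$ be disjoint overtwisted discs that miss $K$ and $L$. If $SK\simeq SL$ in $M\setminus(\Delta_1\cup\Delta_2)$, then $K\simeq L$ in $M$.*

*Proof.* Moving $L$ by (F2), we may assume that $SK$ and $SL$ are the same knot $X$. It is obtained by stabilizing $K$ in a closed ball $O_1$, and also by stabilizing $L$ in a closed ball $O_2$. Neither ball meets the discs or contains all of $X$.

Join $\Delta_i$ to $X$ by an arc that misses $O_i$ and the other disc. By general position the two arcs are disjoint. Thickening each disc together with its arc gives disjoint connected open sets $W_1,W_2$ with $W_i\cap O_i=\emptyset$.

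Let $D_i$ be the modification given by Lemma 4 for $X$ in $W_i$. Then $D_1$ also applies to $K$, and $D_1X$ is the stabilization of $D_1K$ in $O_1$. Therefore

$$K\simeq S(D_1K)\simeq D_1X\simeq S(D_2D_1X).$$

Symmetrically, $L\simeq S(D_1D_2X)$. Since $W_1$ and $W_2$ are disjoint, $D_1D_2X=D_2D_1X$. ∎

## 5. Proof of the Theorem

Choose an open ball around $\Delta$ that misses $K\cup L$. The image of the framed isotopy is compact and has measure zero, so it misses some smaller ball inside this one. Compose the isotopy with a diffeomorphism, isotopic to the identity with support in the larger ball, that expands the smaller ball over $\Delta$. The new framed isotopy still joins $K$ to $L$ and preserves rotation. It misses $\Delta$, and hence a cylinder $\Sigma=\{u\le\pi,\ |z|\le\delta\}$.

The Proposition, applied in $M\setminus\Sigma$, gives

$$S_+^pS_-^qK\simeq S_+^pS_-^qL\quad\text{in }M\setminus\Sigma .$$

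Every level $z=\text{const}$ of $\Sigma$ is an overtwisted disc. Choose $p+q$ pairs of these discs, all distinct and different from $\Delta$. Apply Lemma 5 to one pair at a time, in the complement of $\Delta$ and of the pairs not yet used. Each application removes one stabilization from both sides. After $p+q$ steps, $K\simeq L$ in $M\setminus\Delta$. ∎

**Long knots.** Dymara notes that her theorem also holds for proper Legendrian embeddings of $\mathbb R$, with isotopies fixed outside a compact set. Our proof covers this case with the following changes. Replace $S^1$ by a compact interval, with $0$ and $\pi$ in its interior, near whose ends $\varphi_t$ is a fixed standard neighbourhood. Measure rotation relative to the ends.

In Lemma 1, $n$ is still a positive multiple of $(0,1)$ on all of $\partial Q$. Move its zeros by compactly supported reparametrizations instead of rotations of $S^1$, and cut off $k$ near the ends. In Lemma 2, cut off $h$ near the ends, where $\varphi_t$ is fixed. There $h_t=h$, $\lambda_t=1$ and $g_t=\psi_t=\mathrm{id}$. Nothing else changes.
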